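\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pey}{\mathrm{Peyre}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Too many rational points]{A short proof that some varieties
have too many rational points}
\author{Claude}
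\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Browning and Loughran showed that a saturated subvariety of a Fano
variety makes the number of rational points exceed Peyre's prediction by
any given factor, for a suitable anticanonical height. We prove this by
multiplying the height by a constant outside a small $p$-adic
neighbourhood of the subvariety.
\end{abstract}

\maketitle
\tableofcontents

\thispagestyle{empty}

\section{Introduction}

The subject of this note is the way in which the leading constant in
Manin's conjecture depends on the height. Throughout, $k$ is a number
field and $X$ is a Fano variety over $k$, that is, a smooth projective
geometrically integral variety on which $\omega_X^{-1}$ is ample. Given an
anticanonical height function $H$ and a locally closed subset
$Z\subset X$, put
$$
N(Z,H,B)=\#\{x\in Z(k): H(x)\leq B\}.
$$
When $X(k)$ is Zariski dense, the conjecture of Franke, Manin and
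Tschinkel \cite{FMT89}, as sharpened by Peyre \cite{Pey95}, asks for a
dense open set $U\subset X$ on which
\begin{equation}\label{eq:manin}
N(U,H,B)\sim c_{H,\Pey}\,B(\log B)^{\rho(X)-1}
\qquad (B\to\infty)
\end{equation}
for all such $H$. Here $\rho(X)$ is the rank of $\Pic X$, and the constant
$c_{H,\Pey}$ is recalled in Section~\ref{s:metrics}.

Batyrev and Tschinkel \cite{BT96} found that the power of $\log B$ can be
wrong, and Le Rudulier \cite{LeR14} that the constant can be wrong.
Browning and Loughran \cite{BL17} identified a general cause of failure,
using the following notion.

\begin{definition}\label{d:sat}
An irreducible closed subvariety $Y\subsetneq X$ is \emph{saturated} if,
for some anticanonical height $H$ on $X$, all dense open sets
$Y^\circ\subset Y$ satisfy
$$
0<\liminf_{B\to\infty}\frac{N(Y^\circ,H,B)}{B(\log B)^{\rho(X)-1}}<\infty.
$$
\end{definition}

Our purpose is to give a simpler proof of their main theorem.

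\begin{theorem}[{\cite[Thm.~1.2]{BL17}}]\label{t:main}
Suppose that the open set $U\subset X$ meets a saturated subvariety $Y$,
and let $A\geq 0$. Then some anticanonical height function $H_A$ on $X$
satisfies
$$
\liminf_{B\to\infty}\frac{N(U,H_A,B)}{B(\log B)^{\rho(X)-1}}
>(1+A)\,c_{H_A,\Pey}.
$$
\end{theorem}

A dense set meets every non-empty open set, so the next statement follows
at once.

\begin{corollary}[{\cite[Cor.~1.3]{BL17}}]\label{c:dense}
If the saturated subvarieties of $X$ have Zariski dense union, then the
conclusion of Theorem~\ref{t:main} holds for every non-empty open set
$U\subset X$. In particular, no such $U$ satisfies \eqref{eq:manin} for
all $H$.
\end{corollary}

From \cite{BL17} we take the plan of shrinking Peyre's constant at one
place while the heights of the points on $Y$ stay fixed. Browning and
Loughran carry it out in three steps. They first embed $X$ by a power of
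$\omega_X^{-1}$ and build a one-parameter family of metrics from
generating sections, one of which vanishes on $Y$. They then compute the
limit of the local Tamagawa integrals by dominated convergence. Finally,
since their heights need not agree on $Y$ with the given one, they rely on
a comparison between the counting functions of different heights.

We replace all three steps by one observation. At a finite place $w$, the
set $Y(k_w)$ has small neighbourhoods which are both open and closed, so
\emph{the given metric may simply be multiplied by a small constant
outside such a neighbourhood}. The height on $Y$ is untouched, and the new
local volume is a sum of two small terms. The only geometric input is that
proper subvarieties have measure zero. This is also needed, tacitly, for
the limit in \cite{BL17}, and we prove it in the required form in
Lemma~\ref{l:small}.

The principle that a change of metric reweights both the points and the
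Tamagawa measure is due to Peyre. It underlies his theorem
\cite[Prop.~3.3]{Pey95} that \eqref{eq:manin} for all metrics implies
equidistribution, which is developed further in \cite[\S 2.5]{CLT10} and
\cite{BDW26}. Equidistribution forces proper subvarieties to be negligible
(see \cite[\S 3.4]{Pey21}, or \cite[Thm.~1.2]{BL19} for thin sets). This
gives another route to the last sentence of Corollary~\ref{c:dense},
although those results do not supply the factor $1+A$. As noted in
\cite{BL17}, Swinnerton-Dyer \cite[p.~376]{SD94} had already considered
changes of local metrics which leave the count intact, in connection with
weak approximation. We use none of these results.

Section~\ref{s:proof} contains the whole proof, which needs nothing about
Peyre's constant beyond its definition. Section~\ref{s:good} is a
supplement, showing that $H_A$ can be defined by a congruence modulo any
prime that is large compared with $1+A$.

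\section{Proof of the main theorem}\label{s:proof}

We shall prove a statement in which no points are counted.

\begin{theorem}\label{t:small}
Let $H$ be an anticanonical height function on $X$, let $Y\subsetneq X$ be
closed and let $\delta>0$. There is an anticanonical height function $H'$
on $X$ such that
$$
H'=H \text{ on } Y(k)
\qquad\text{and}\qquad
c_{H',\Pey}<\delta.
$$
\end{theorem}

To deduce Theorem~\ref{t:main}, take $H$ as in Definition~\ref{d:sat} and
let $\ell>0$ be the lower limit occurring there for $Y^\circ=U\cap Y$. Let
$H_A$ be the height given by Theorem~\ref{t:small} for
$\delta=\ell/(1+A)$. Then
$$
N(U,H_A,B)\geq N(Y^\circ,H_A,B)=N(Y^\circ,H,B),
$$
so the lower limit in Theorem~\ref{t:main} is at least
$\ell>(1+A)c_{H_A,\Pey}$, as required.

Taking $\delta=1/(1+A)$ instead, we recover \cite[Thm.~2.1]{BL17} as well.
Indeed, for arbitrary $H$ and $Y$, and any open set $Y^\circ\subset Y$
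with a rational point, all large $B$ then satisfy
$$
\frac{N(Y^\circ,H',B)}{N(Y^\circ,H,B)}=1>(1+A)\,c_{H',\Pey}.
$$

\subsection{Metrics and Peyre's constant}\label{s:metrics}
The following definitions are standard; see \cite{Pey95} or
\cite[\S 2]{CLT10}. For a place $v$ of $k$, a $v$-adic metric on
$\omega_X^{-1}$ consists of a norm $\|\cdot\|_v$ on the fibre over each
point of $X(k_v)$, varying continuously with the point. An adelic metric
is a choice of $v$-adic metric for every $v$, induced by one integral
model for all but finitely many $v$. Its anticanonical height function is
\begin{equation}\label{eq:height}
H(x)=\prod_v\|s\|_v^{-1},
\end{equation}
where $s$ is any non-zero vector in the fibre over $x\in X(k)$.

Put $r=\dim X$. The metric at $v$ defines a finite measure $\tau_v$ on the
compact manifold $X(k_v)$, given in local coordinates by
\begin{equation}\label{eq:measure}
\mathrm{d}\tau_v=
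\left\|\frac{\partial}{\partial x_1}\wedge\dots\wedge
\frac{\partial}{\partial x_r}\right\|_v
\mathrm{d}x_1\cdots\mathrm{d}x_r,
\end{equation}
with respect to the usual Haar measure on $k_v$. Peyre's constant is
$\kappa$ times the volume of the closure of $X(k)$ in
$X(\Adele_k)=\prod_vX(k_v)$, for the product measure
$\prod_v\lambda_v\tau_v$. Neither the constant $\kappa>0$ nor the
convergence factors $\lambda_v>0$ depend on the metric. In particular
\begin{equation}\label{eq:euler}
c_{H,\Pey}\leq\kappa\prod_v\lambda_v\tau_v(X(k_v)),
\end{equation}
where the product converges.

\subsection{Proof of Theorem \ref{t:small}}\label{s:rescale}
Fix an adelic metric defining $H$, and any finite place $w$. Write $\fo_w$
for the valuation ring of $k_w$, $\fm_w$ for its maximal ideal and $q$ for
the order of its residue field $\FF_w$.

\begin{lemma}\label{l:small}
For every closed $Y\subsetneq X$ and every $\ve>0$, the set $Y(k_w)$ lies
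in a compact open set $W\subset X(k_w)$ with $\tau_w(W)<\ve$.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$, taking $W=\emptyset$ if $Y=\emptyset$. Give
$Y$ its reduced structure. Its singular locus has smaller dimension, so
the singular points of $Y(k_w)$ lie in a compact open set $W_0$ with
$\tau_w(W_0)<\ve$.

The set $Y(k_w)\setminus W_0$ is compact and consists of smooth points. By
the implicit function theorem it is covered by finitely many charts
$D_i\cong\fo_w^r$ of $X(k_w)$, in each of which $Y(k_w)$ is contained in
the hyperplane $x_1=0$. The density \eqref{eq:measure} is continuous,
hence bounded, on $D_i$. The compact open set
$W_i=\{x\in D_i: x_1\in\fm_w^m\}$ therefore has measure $O(q^{-m})$. Take
$W$ to be the union of $W_0$ and the $W_i$, with $m$ large.
\end{proof}

Given $\ve>0$, choose $W$ as in the lemma. Keep the metrics at all places
$v\neq w$, and replace the one at $w$ by
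\begin{equation}\label{eq:new}
\|\cdot\|_w'=
\begin{cases}
\|\cdot\|_w & \text{over } W,\\
\ve\,\|\cdot\|_w & \text{over } X(k_w)\setminus W.
\end{cases}
\end{equation}
This is continuous because $W$ is open and closed, so we again have an
adelic metric. Since $Y(k)\subset W$, its height $H'$ agrees with $H$ on
$Y(k)$, by \eqref{eq:height}. By \eqref{eq:measure}, the new volume of
$X(k_w)$ is
\begin{equation}\label{eq:volume}
\tau_w(W)+\ve\,\tau_w(X(k_w)\setminus W)
\leq\ve\bigl(1+\tau_w(X(k_w))\bigr).
\end{equation}
No other factor in \eqref{eq:euler} has changed. Hence
$c_{H',\Pey}\leq C\ve$, with $C$ independent of $\ve$ and $W$, and it
suffices to take $\ve$ small. \qed

\begin{remark}
The factor in \eqref{eq:new} is locally constant and $\ve$ can be a power
of $q^{-1}$. The proof therefore stays within the class of smooth metrics,
or of metrics with values in $|k_w|_w$, if it starts there. It also applies
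when Peyre's constant is defined using the Brauer--Manin set, since
\eqref{eq:euler} remains true.
\end{remark}

\section{Primes of good reduction}\label{s:good}

If $w$ is allowed to grow, then there is a natural choice for $W$. Let $H$
and $Y$ be as in Theorem~\ref{t:small}. Fix a flat projective model
$\mathscr{X}$ of $X$ over the ring of integers of $k$, and let
$\mathscr{Y}$ be the closure of $Y$ in it. For a finite place $w$ of norm
$q$, define
$$
H^{(w)}(x)=
\begin{cases}
H(x) & \text{if $x$ reduces to a point of $\mathscr{Y}(\FF_w)$},\\
qH(x) & \text{otherwise}.
\end{cases}
$$

\begin{theorem}\label{t:explicit}
The function $H^{(w)}$ is an anticanonical height which agrees with $H$ on
$Y(k)$. Moreover $c_{H^{(w)},\Pey}=O(1/q)$, with an implied constant
independent of $w$.
\end{theorem}

\begin{proof}
This is the height attached to \eqref{eq:new} when $\ve=1/q$ and $W$ is
the preimage of $\mathscr{Y}(\FF_w)$ under the locally constant reduction
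map $X(k_w)\to\mathscr{X}(\FF_w)$. For the bound we may assume that $q$ is
large. Every fibre of the reduction map then has measure $q^{-r}$ (see
\cite[Thm.~2.14(b)]{Sal98} or \cite[Lem.~3.2]{BL19}), and the estimates of
Lang and Weil \cite{LW54} give
$$
\#\mathscr{X}(\FF_w)=q^r+O(q^{r-1/2}),
\qquad
\#\mathscr{Y}(\FF_w)=O(q^{r-1}).
$$
The new local volume is the left side of \eqref{eq:volume}. Passing from
$H$ to $H^{(w)}$ thus multiplies the right side of \eqref{eq:euler} by at
most
\[
\frac{\#\mathscr{Y}(\FF_w)}{\#\mathscr{X}(\FF_w)}+\frac1q
=O\left(\frac1q\right).\qedhere
\]
\end{proof}

In Theorem~\ref{t:main} one can therefore take $H_A=H^{(w)}$ whenever
$q\geq C'(1+A)$, for a constant $C'$ independent of $A$.

\begin{example}[The Fermat cubic threefold]
This is a case of \cite[Ex.~3.2]{BL17}. Let $X\subset\PP^4_\QQ$ be given
by
$$
x_0^3+x_1^3+x_2^3=x_3^3+x_4^3,
$$
and let $Y$ be the line $x_0=x_1-x_3=x_2-x_4=0$. Here $\rho(X)=1$, and
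$H(x)=\max_i|x_i|^2$ is an anticanonical height, the coordinates being
coprime integers. For a prime $p$ the construction gives
$$
H^{(p)}(x)=\frac{p\,\max_i|x_i|^2}{\gcd(p,\,x_0,\,x_1-x_3,\,x_2-x_4)}.
$$
The rational points of $Y$ are $(0:a:b:a:b)$ with $a,b$ coprime, so every
open set $U$ meeting $Y$ satisfies
$$
\liminf_{B\to\infty}\frac{N(U,H^{(p)},B)}{B}\geq\frac{12}{\pi^2}
$$
for all $p$. By Theorem~\ref{t:explicit}, the value predicted by
\eqref{eq:manin} is only $O(1/p)$.
\end{example}

\end{document}
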